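\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\mathbf P}
\newcommand{\esp}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title{A short proof of the minimax rate of testing\\ in sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpentier, Collier, Comminges, Tsybakov and Wang proved that
$\sigma\sqrt{(s/n)\log(1+\sqrt p/s)}$ is the non-asymptotic minimax rate both
for detecting an $s$-sparse regression vector and for estimating its
$\ell_2$-norm, when the design is Gaussian and the ratio of the dimension $p$
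to the sample size $n$ is at most a constant $\gamma<1$. We give a short
self-contained proof. The upper bound is attained by the centered sum of the
$\min(s^2,p)$ largest squared least squares coefficients. Its analysis needs no
eigenvalue bounds, no tail estimates and no control of correlations. The lower
bound holds, as in the original result, for all $n,p,s$ and all isotropic
designs with independent subgaussian rows.
\end{abstract}

\section{Introduction}

How large must a sparse regression vector be before it can be told apart from
zero? For the Gaussian mean model, this question was studied asymptotically by
\citet{Ingster1997} and \citet{DJ2004}. \citet{Baraud2002} answered it
non-asymptotically up to a logarithmic factor, and \citet{CCT2017} removed that
factor. For regression, the work of \citet{ITV2010}, \citet{ACP2011} and
\citet{Verzelen2012} was followed by the theorem of \citet{CCCTW2019}, which
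gives the exact non-asymptotic rate for Gaussian design with $p\le\gamma n$,
$\gamma<1$. The purpose of this paper is to prove that theorem more simply.

The observations are a random $n\times p$ matrix $X$ and the vector
\begin{equation}\label{model}
Y=X\theta+\sigma\xi .
\end{equation}
Here $\theta\in\R^p$ is unknown, $\sigma>0$ is known, and $\xi\sim\N(0,I_n)$ is
independent of $X$. We write $\prob_\theta$ for the law of $(X,Y)$,
$\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner
product, and $B_0(j)$ for the set of vectors in $\R^p$ with at most $j$ nonzero
coordinates. The symbol $\asymp$ means equality up to absolute constant factors.
Throughout, $Z\sim\N(0,I_p)$ and $s\in\{1,\dots,p\}$.

For $\tau>0$, let $\Theta(s,\tau)=\{\theta\in B_0(s):\|\theta\|_2\ge\tau\}$. The
minimax risk of testing $\theta=0$ against $\theta\in\Theta(s,\tau)$ is
\[
\mathcal R_{s,\tau}=\inf_\Delta\Big\{\prob_0(\Delta=1)
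+\sup_{\theta\in\Theta(s,\tau)}\prob_\theta(\Delta=0)\Big\},
\]
where $\Delta$ ranges over all tests. A quantity $\lambda$ is a \emph{minimax
rate of testing} if to every $\e\in(0,1)$ there correspond $a_\e,A_\e>0$, free
of $n,p,s,\sigma$, such that
\[
\text{(i)}\quad \mathcal R_{s,A\lambda}\le\e\ \text{ for } A>A_\e,
\qquad\qquad
\text{(ii)}\quad \mathcal R_{s,A\lambda}\ge1-\e\ \text{ for } 0<A<a_\e .
\]
We express the rate through
\begin{equation}\label{rate}
k=\min(s^2,p),\qquad \rho=\sqrt k\,\log(ep/k),\qquad \lambda=\sigma\sqrt{\rho/n}.
\end{equation}
This agrees with the forms used by \citet{CCCTW2019}, since
\begin{equation}\label{equiv}
\rho\asymp s\log(1+\sqrt p/s)\asymp\min\big(s\log(2+p/s^2),\sqrt p\,\big),
\qquad 1\le\rho\le2\sqrt p .
\end{equation}
To check \eqref{equiv}, put $v=\sqrt p/s$. If $v\le1$, then $\rho=\sqrt p$, and
the other two expressions lie between $\sqrt p\log2$ and $\sqrt p$. If $v>1$,
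then $\rho=s(1+2\log v)\le 2sv=2\sqrt p$, and $\log(1+v)$, $\log(1+v^2)$ and
$\log(2+v^2)$ are all of order $1+2\log v$.

The original upper bound thresholds the least squares estimator and argues
conditionally on $X$. The coordinates are then correlated. This calls for a
delicate bound on the covariance of thresholded $\chi^2_1$ variables, and for
negative moments of the smallest eigenvalue of $X^TX$. Later work treats wider
models, again by thresholding. \citet{CCCTW2022} allow unknown $\sigma$ and
non-Gaussian data, using sample splitting and a preliminary estimator.
\citet{WYT2024} analyze the thresholding estimator under general Gaussian
correlation.

We neither condition on $X$ nor threshold. Unconditionally, the least squares
error is a standard Gaussian vector divided by one independent scalar
(Lemma~\ref{lem:student}), and this scalar factors out of any homogeneous
statistic. We use the sum of the $k$ largest squared coordinates. A
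deterministic inequality (Lemma~\ref{lem:shift}) separates the signal from the
noise in this sum, so that only its mean and variance at $Z$ are needed
(Lemma~\ref{lem:gauss}). For the lower bound, a Taylor expansion in each row of
$X$ replaces Bernstein's inequality and the integration of its tail. Beyond
elementary facts, the only result that the proof quotes is the Gaussian
Poincar\'e inequality.

Several ingredients are known. Lemma~\ref{lem:student} is the classical
multivariate $t$ law of regression coefficients \citep{Kshirsagar1961}. The sum
of the $s$ largest squares is the usual likelihood ratio, or scan, statistic; see
\citet{Baraud2002} and \citet{Zhang2015}. Lemma~\ref{lem:shift} treats the
nonzero coordinates as outliers, a viewpoint used for variance estimation by
\citet{CCNT2021} and \citet{WYT2024}. The passage from $\|\theta\|_2^2$ to
$\|\theta\|_2$ and then to tests, and the second moment scheme of the lower
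bound, follow \citet{CCT2017} and \citet{CCCTW2019}. Priors with one spike per
block \citep{Johnstone2019} and factorization of the second moment over rows
\citep{ITV2010,Verzelen2012} are standard devices. What is new, to our knowledge,
is to keep $s^2$ coordinates, center their sum, and analyze it by combining
Lemmas~\ref{lem:student} and~\ref{lem:shift}.

\section{Upper bounds on the minimax rates}

The upper bounds hold under the following assumption. \citet{CCCTW2019} assume
the same, with $n-8$ in place of $n-4$.
\begin{itemize}
\item[(G)] The entries of $X$ are i.i.d.\ $\N(0,1)$, and
$p\le\min(\gamma n,n-4)$ for some $\gamma\in(0,1)$.
\end{itemize}
For $u\in\R^p$, let $u_{(1)}^2\ge\dots\ge u_{(p)}^2$ be its ordered squared
coordinates. With $k$ as in \eqref{rate}, set
\[
T(u)=u_{(1)}^2+\dots+u_{(k)}^2,\qquad m=\esp\,T(Z).
\]
The number $m$ depends only on $p$ and $k$. We estimate $\|\theta\|_2^2$ and
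$\|\theta\|_2$ by
\[
\hat Q=T(y)-\frac{\sigma^2m}{n-p-1}
\quad\text{and}\quad
\hat N=\sqrt{\max(\hat Q,0)},
\qquad\text{where } y=(X^TX)^{-1}X^TY .
\]

\begin{theorem}\label{th:Q}
Under {\rm(G)}, there is a constant $c$ depending only on $\gamma$ such that
\[
\esp_\theta\big[(\hat Q-\|\theta\|_2^2)^2\big]
\le c\Big(\frac{\sigma^2\|\theta\|_2^2}{n}+\lambda^4\Big)
\qquad\text{for all }\theta\in B_0(s).
\]
\end{theorem}

This is proved in Section~\ref{sec:proofQ}. The other two upper bounds follow
from it.

\begin{theorem}\label{th:N}
Under {\rm(G)}, there is a constant $c'$ depending only on $\gamma$ such that
\[
\sup_{\theta\in B_0(s)}\esp_\theta\big[(\hat N-\|\theta\|_2)^2\big]\le c'\lambda^2 .
\]
\end{theorem}

\begin{proof}
Let $r=\|\theta\|_2$. As $\sigma^2/n\le\lambda^2$, Theorem~\ref{th:Q} gives
$\esp_\theta[(\hat Q-r^2)^2]\le2c\lambda^2\max(r^2,\lambda^2)$. Also,
$|\hat N-r|(\hat N+r)\le|\hat Q-r^2|$. If $r\le\lambda$, we use
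$(\hat N-r)^2\le|\hat Q-r^2|$, whose mean is at most $\sqrt{2c}\,\lambda^2$. If
$r>\lambda$, we use $(\hat N-r)^2\le(\hat Q-r^2)^2/r^2$, whose mean is at most
$2c\lambda^2$.
\end{proof}

For any estimator $\tilde N$, the test $\ind_{\{\tilde N>\tau/2\}}$ can err only
if $|\tilde N-\|\theta\|_2|\ge\tau/2$. By Markov's inequality,
\begin{equation}\label{markov}
\mathcal R_{s,\tau}\le\frac8{\tau^2}
\sup_{\theta\in B_0(s)}\esp_\theta\big[(\tilde N-\|\theta\|_2)^2\big].
\end{equation}
The choice $\tilde N=\hat N$ gives property (i).

\begin{theorem}\label{th:test}
Under {\rm(G)}, $\mathcal R_{s,A\lambda}\le\e$ for all $\e\in(0,1)$ and
$A>\sqrt{8c'/\e}$.
\end{theorem}

\section{Lower bounds on the minimax rates}

Here $n$ and $p$ are arbitrary, and the design need not be Gaussian. The
assumption is that of \citet{CCCTW2019}.
\begin{itemize}
\item[(S)] The rows $x_1,\dots,x_n$ of $X$ are independent, $\esp(X^TX)=nI_p$,
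and there is $\sigma_X>0$ such that
$\esp\exp\langle x_i,u\rangle\le\exp(\sigma_X^2\|u\|_2^2/2)$ for all $i$ and all
$u\in\R^p$.
\end{itemize}
Set $\lambda_0=\min(\lambda,\sigma n^{-1/4})$. By \eqref{equiv},
\[
\lambda_0\asymp\sigma\min\Big(\sqrt{\frac{s\log(2+p/s^2)}n},\ n^{-1/4},\
\frac{p^{1/4}}{\sqrt n}\Big).
\]

\begin{theorem}\label{th:lower}
Under {\rm(S)}, for every $\e\in(0,1)$ there is $a_\e>0$, depending only on $\e$
and $\sigma_X$, such that $\mathcal R_{s,A\lambda_0}\ge1-\e$ whenever $0<A<a_\e$.
\end{theorem}

This is proved in Section~\ref{sec:prooflower}. Taking $\tau=a_{1/2}\lambda_0/2$
in \eqref{markov} transfers it to estimation.

\begin{theorem}\label{th:lowerN}
Under {\rm(S)}, there is $c_*>0$ depending only on $\sigma_X$ such that every
estimator $\tilde N$ satisfies
\[
\sup_{\theta\in B_0(s)}\esp_\theta\big[(\tilde N-\|\theta\|_2)^2\big]\ge c_*\lambda_0^2 .
\]
\end{theorem}

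Assumption (G) implies (S) with $\sigma_X=1$. It also gives
$\rho\le2\sqrt p\le2\sqrt n$, so that $\lambda/\sqrt2\le\lambda_0\le\lambda$.
Thus the upper and lower bounds match, and we obtain the main result of
\citet{CCCTW2019}.

\begin{corollary}\label{cor}
Under {\rm(G)}, the minimax rate of testing is
$\lambda\asymp\sigma\sqrt{(s/n)\log(1+\sqrt p/s)}$. Moreover,
\[
\frac{c_*}{2}\,\lambda^2\le\inf_{\tilde N}\sup_{\theta\in B_0(s)}
\esp_\theta\big[(\tilde N-\|\theta\|_2)^2\big]\le c'\lambda^2,
\]
with $c_*>0$ absolute and $c'$ depending only on $\gamma$.
\end{corollary}

\begin{remark}\label{rem}
Theorems~\ref{th:Q} and~\ref{th:N} also hold with $\hat Q$ replaced by the
thresholding estimator for which \citet{CCCTW2019} state them.
Section~\ref{sec:thr} gives a short proof of this. None of the results above
depends on that section.
\end{remark}

\section{Appendix}

Dividing $Y$ and $\theta$ by $\sigma$, we assume from now on that $\sigma=1$.
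Under (G), we write $\Sigma=(X^TX)^{-1}$ and $\eta=y-\theta=\Sigma X^T\xi$. The
letter $C$ stands for constants that depend only on $\gamma$.

\subsection{Preliminary lemmas for Theorem~\ref{th:Q}}

\begin{lemma}\label{lem:student}
Assume {\rm(G)}, and let $W\sim\chi^2_{n-p+1}$ be independent of $Z$. Then
$\eta$ has the same law as $Z/\sqrt W$.
\end{lemma}

\begin{proof}
By the Schur complement formula, $1/\Sigma_{11}$ is the squared norm of the
projection of the first column of $X$ on the orthogonal complement of the other
columns. This complement is independent of the first column and almost surely
has dimension $n-p+1$. Hence $\Sigma_{11}$ has the law of $1/W$. Since $XO$ has
the law of $X$ for every orthogonal matrix $O$, it follows that $u^T\Sigma u$
has the law of $\|u\|_2^2/W$ for every $u\in\R^p$. Given $X$, the vector $\eta$
is $\N(0,\Sigma)$, so the characteristic functions agree:
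\[
\esp\, e^{\mathrm i\langle u,\eta\rangle}=\esp\, e^{-u^T\Sigma u/2}
=\esp\, e^{-\|u\|_2^2/(2W)}=\esp\, e^{\mathrm i\langle u,Z\rangle/\sqrt W}.\qedhere
\]
\end{proof}

The next lemma says that a sparse shift changes $T$ by nearly the same amount as
it changes the squared norm.

\begin{lemma}\label{lem:shift}
For all $\theta\in B_0(s)$ and $u\in\R^p$,
\[
\big|T(\theta+u)-T(u)-\|\theta\|_2^2-2\langle\theta,u\rangle\big|\le 2T(u)/\sqrt k .
\]
\end{lemma}

\begin{proof}
Let $D_j(u)=\sum_{i>j}u_{(i)}^2$, which is the squared distance from $u$ to
$B_0(j)$. Since $T=\|\cdot\|_2^2-D_k$, the left-hand side equals
$|D_k(\theta+u)-D_k(u)|$. This is zero if $k=p$, so let $k=s^2$. The inclusions
$B_0(k-s)\subseteq B_0(k)-\theta\subseteq B_0(k+s)$ give
\[
D_{k+s}(u)\le D_k(\theta+u)\le D_{k-s}(u).
\]
Each of the two outer sums differs from $D_k(u)$ by at most $s$ terms. Each such
term is at most $u_{(k-s+1)}^2\le T(u)/(k-s+1)\le2T(u)/s^2$.
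\end{proof}

\begin{lemma}\label{lem:gauss}
We have $m\le4k\log(ep/k)$ and $\var\,T(Z)\le4m$.
\end{lemma}

\begin{proof}
The first bound follows from Jensen's inequality:
\[
e^{m/(4k)}\le\frac1k\sum_{i=1}^k\esp\, e^{Z_{(i)}^2/4}
\le\frac1k\sum_{i=1}^p\esp\, e^{Z_i^2/4}=\frac{\sqrt2\,p}{k}.
\]
The Gaussian Poincar\'e inequality states that
$\var f(Z)\le\esp\|\nabla f(Z)\|_2^2$ for locally Lipschitz $f$ with
$\esp f(Z)^2<\infty$ \citep[Theorem~3.20, extended from $C^1$ functions by
smoothing]{BLM2013}. At almost every $u$, the gradient of $T$ equals $2u_i$ on
the $k$ coordinates with largest $|u_i|$ and is zero on the others. Thus
$\|\nabla T\|_2^2=4T$ almost everywhere, which gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Q}}\label{sec:proofQ}

Put $d=n-p-1$. By (G), $d-2\ge(n-p)/4\ge(1-\gamma)n/4$, and the $\chi^2_{d+2}$
variable $W$ satisfies
\begin{equation}\label{moments}
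\esp\,W^{-1}=\frac1d,\qquad \esp\,W^{-2}=\frac1{d(d-2)} .
\end{equation}
Let $V=T(\eta)$. By Lemma~\ref{lem:student} and the homogeneity of $T$, the
variable $V$ has the law of $T(Z)/W$. Hence $\esp V=m/d$. By
Lemma~\ref{lem:gauss} and the bound $m\le\esp\|Z\|_2^2=p\le Cd$,
\[
\var\,V\le\frac{m^2+4m}{d(d-2)}-\frac{m^2}{d^2}
=\frac{4m+2m^2/d}{d(d-2)}\le\frac{Cm}{n^2}.
\]
Lemma~\ref{lem:student} also gives
$\esp[\langle\theta,\eta\rangle^2]=\|\theta\|_2^2/d$. Now
$\hat Q=T(\theta+\eta)-\esp V$, so Lemma~\ref{lem:shift} yields
\[
\big|\hat Q-\|\theta\|_2^2\big|\le2|\langle\theta,\eta\rangle|+|V-\esp V|+2V/\sqrt k .
\]
Squaring, taking expectations and using $\esp[V^2]=\var\,V+m^2/d^2$, we get
\[
\esp_\theta\big[(\hat Q-\|\theta\|_2^2)^2\big]
\le C\Big(\frac{\|\theta\|_2^2}n+\frac{m+m^2/k}{n^2}\Big).
\]
Finally, $m+m^2/k\le20k\log^2(ep/k)=20\rho^2$ by Lemma~\ref{lem:gauss}, and
$\rho^2/n^2=\lambda^4$. \qed

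\subsection{A preliminary lemma for Theorem~\ref{th:lower}}

\begin{lemma}\label{lem:rows}
Assume {\rm(S)}. If $\|\theta\|_2=\|\theta'\|_2=\tau$ with
$0<\tau\le1/(2\sigma_X)$, then
\[
\esp\exp\langle X\theta,X\theta'\rangle
\le\exp\big(n\langle\theta,\theta'\rangle+32\sigma_X^4n\tau^4\big).
\]
\end{lemma}

\begin{proof}
Let $a=4\sigma_X^2\tau^2\le1$ and
$U_i=\langle x_i,\theta\rangle\langle x_i,\theta'\rangle$. If $g\sim\N(0,1)$ is
independent of $X$, then by (S),
\[
\esp\, e^{\langle x_i,\theta\rangle^2/a}
=\esp\, e^{\sqrt{2/a}\,g\langle x_i,\theta\rangle}\le\esp\, e^{g^2/4}=\sqrt2 .
\]
The same holds for $\theta'$. Since
$2|U_i|\le\langle x_i,\theta\rangle^2+\langle x_i,\theta'\rangle^2$, convexity
gives $\esp\, e^{|U_i|/a}\le\sqrt2$. Comparing power series shows that
$e^u\le1+u+a^2e^{|u|/a}$ for all real $u$. Therefore
\[
\esp\, e^{U_i}\le1+\esp U_i+2a^2\le\exp(\esp U_i+2a^2).
\]
It remains to multiply over the independent rows, noting that
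$\sum_iU_i=\langle X\theta,X\theta'\rangle$ has mean
$n\langle\theta,\theta'\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:prooflower}

Let $\tau=A\lambda_0$ with $0<A\le\min(1/\sqrt6,1/(2\sigma_X))$. Set
$\ell=\lfloor\sqrt k\rfloor$, $b=\lfloor p/\ell\rfloor$ and $w=b/\ell$. Then
$\ell\le s$, and $w\ge1$ because $\ell^2\le p$. Since $\sqrt k\le2\ell$ and
$ep/k\le ep/\ell^2\le2ew\le(1+w)^3$, we have
\begin{equation}\label{tau}
n\tau^2\le A^2\rho\le6A^2\ell\log(1+w),\qquad n\tau^4\le A^4 .
\end{equation}

Fix $\ell$ disjoint blocks of $b$ coordinates each. Choose one coordinate in
every block, uniformly and independently. Give $\theta$ the value
$\tau/\sqrt\ell$ at these coordinates and $0$ elsewhere. The law $\pi$ of
$\theta$ is supported on $\Theta(s,\tau)$. Let
\[
L_\theta=\frac{d\prob_\theta}{d\prob_0}
=\exp\big(\langle X\theta,Y\rangle-\|X\theta\|_2^2/2\big),
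\qquad L=\int L_\theta\,\pi(d\theta).
\]
The risk of any test $\Delta$ is at least
$\esp_0[\Delta+(1-\Delta)L]\ge1-\esp_0|L-1|$. As $\esp_0L=1$, this implies
\begin{equation}\label{lecam}
\mathcal R_{s,\tau}\ge1-\sqrt{\esp_0[L^2]-1}.
\end{equation}

Let $\theta,\theta'$ be independent draws from $\pi$. Then
$\langle\theta,\theta'\rangle$ is $\tau^2/\ell$ times a binomial variable with
parameters $\ell$ and $1/b$. By \eqref{tau} and concavity,
$e^{n\tau^2/\ell}\le(1+w)^{6A^2}\le1+6A^2w$, so that
\[
\esp\, e^{n\langle\theta,\theta'\rangle}
=\Big(1+\frac{e^{n\tau^2/\ell}-1}{b}\Big)^{\ell}
\le\Big(1+\frac{6A^2}{\ell}\Big)^{\ell}\le e^{6A^2}.
\]
For fixed $\theta,\theta'$, Gaussian integration gives
$\esp_0[L_\theta L_{\theta'}\mid X]=\exp\langle X\theta,X\theta'\rangle$.
Lemma~\ref{lem:rows} applies because $\tau\le A\le1/(2\sigma_X)$. Together with
\eqref{tau} and the last display, it yields
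\[
\esp_0[L^2]=\iint\esp_0[L_\theta L_{\theta'}]\,\pi(d\theta)\pi(d\theta')
\le\exp\big(6A^2+32\sigma_X^4A^4\big).
\]
The right-hand side is at most $1+\e^2$ once $A$ is small enough in terms of
$\e$ and $\sigma_X$. The theorem then follows from \eqref{lecam}. \qed

\subsection{Proof of Remark~\ref{rem}}\label{sec:thr}

Let $t=2\log(1+p/s^2)$ if $s<\sqrt p$, and $t=0$ otherwise. Put
$\alpha=\esp(Z_1^2\mid Z_1^2>t)$ and $f(z)=(z^2-\alpha)\ind_{\{z^2>t\}}$. The
estimator of \citet{CCCTW2019} is almost surely equal to $F(y)$, where
\[
F(u)=\sum_{i=1}^p\Sigma_{ii}\,f\big(u_i/\sqrt{\Sigma_{ii}}\big).
\]
Given $Z_1^2>t$, the excess $Z_1^2-t$ has density proportional to
$(t+x)^{-1/2}e^{-x/2}$, $x>0$. It is therefore stochastically smaller than an
exponential variable with mean $2$. As $\prob(Z_1^2>t)\le e^{-t/2}$, we get
$t\le\alpha\le t+2$ and $\esp[f(Z_1)^2]\le8e^{-t/2}$.

If $t=0$, then $z^2-f(z)=1$ for $z\ne0$. Otherwise $t>1$ and
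$0\le z^2-f(z)\le\alpha\le3t$. In both cases, almost surely,
\[
\big|F(y)-\|\theta\|_2^2\big|
\le2|\langle\theta,\eta\rangle|+3t\sum_{i:\,\theta_i\ne0}\Sigma_{ii}+|F(\eta)| .
\]
Each $\Sigma_{ii}$ has the law of $1/W$, and $st\le2\rho$. By \eqref{moments},
the first two terms have second moments at most $C\|\theta\|_2^2/n$ and
$C\rho^2/n^2$.

For the third term we use the Hermite argument behind the inequality of
\citet{Gebelein1941}. Let $c_j$ be the coefficients of $f$ in the orthonormal
Hermite basis. If $g,g'$ are jointly Gaussian, each $\N(0,1)$, with correlation
$r$, then $\esp[f(g)f(g')]=\sum_jc_j^2r^j$ \citep[Proposition~2.2.1]{NP2012}.
Our $f$ is even and centered, so $c_0=c_1=0$, and the sum is at most
$r^2\esp[f(Z_1)^2]$. Applying this given $X$, we find
\[
\esp[F(\eta)^2]\le8e^{-t/2}\,\esp\sum_{i,j}\Sigma_{ij}^2
=8pe^{-t/2}\,\esp\sum_i\Sigma_{i1}^2 .
\]
By block inversion, $\sum_i\Sigma_{i1}^2=\Sigma_{11}^2(1+\|\beta\|_2^2)$, where
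$\beta$ is the vector of least squares coefficients of the first column of $X$
on the other columns ($\beta=0$ if $p=1$). Given those columns, the residual sum
of squares $1/\Sigma_{11}$ is $\chi^2_{n-p+1}$ and independent of $\beta$.
Lemma~\ref{lem:student} in dimension $p-1$ gives
$\esp\|\beta\|_2^2=(p-1)/(n-p)\le C$. Since $pe^{-t/2}\le k\le\rho^2$, we
conclude that $\esp[F(\eta)^2]\le C\rho^2/n^2$. Thus $F(y)$ satisfies the bound
of Theorem~\ref{th:Q}, which is all that the proof of Theorem~\ref{th:N} uses.
\qed

\begin{thebibliography}{99}

\bibitem[Arias-Castro et al.(2011)]{ACP2011}
Arias-Castro, E., Cand\`es, E.~J. and Plan, Y. (2011). Global testing under
sparse alternatives: ANOVA, multiple comparisons and the higher criticism.
\emph{Ann. Statist.} \textbf{39}, 2533--2556.

\bibitem[Baraud(2002)]{Baraud2002}
Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection.
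\emph{Bernoulli} \textbf{8}, 577--606.

\bibitem[Boucheron et al.(2013)]{BLM2013}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press.

\bibitem[Carpentier et al.(2019)]{CCCTW2019}
Carpentier, A., Collier, O., Comminges, L., Tsybakov, A.~B. and Wang, Y. (2019).
Minimax rate of testing in sparse linear regression. \emph{Autom. Remote
Control} \textbf{80}, 1817--1834. arXiv:1804.06494.

\bibitem[Carpentier et al.(2022)]{CCCTW2022}
Carpentier, A., Collier, O., Comminges, L., Tsybakov, A.~B. and Wang, Y. (2022).
Estimation of the $\ell_2$-norm and testing in sparse linear regression with
unknown variance. \emph{Bernoulli} \textbf{28}(4). arXiv:2010.13679.

\bibitem[Collier et al.(2017)]{CCT2017}
Collier, O., Comminges, L. and Tsybakov, A.~B. (2017). Minimax estimation of
linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.}
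\textbf{45}, 923--958.

\bibitem[Comminges et al.(2021)]{CCNT2021}
Comminges, L., Collier, O., Ndaoud, M. and Tsybakov, A.~B. (2021). Adaptive
robust estimation in sparse vector model. \emph{Ann. Statist.} \textbf{49},
1347--1377.

\bibitem[Donoho and Jin(2004)]{DJ2004}
Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse
heterogeneous mixtures. \emph{Ann. Statist.} \textbf{32}, 962--994.

\bibitem[Gebelein(1941)]{Gebelein1941}
Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations-
und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
\emph{Z. Angew. Math. Mech.} \textbf{21}, 364--379.

\bibitem[Ingster(1997)]{Ingster1997}
Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to
infinitely divisible distributions. \emph{Math. Methods Statist.} \textbf{6},
47--69.

\bibitem[Ingster et al.(2010)]{ITV2010}
Ingster, Yu.~I., Tsybakov, A.~B. and Verzelen, N. (2010). Detection boundary in
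sparse regression. \emph{Electron. J. Stat.} \textbf{4}, 1476--1526.

\bibitem[Johnstone(2019)]{Johnstone2019}
Johnstone, I.~M. (2019). \emph{Gaussian Estimation: Sequence and Wavelet
Models}. Book draft.

\bibitem[Kshirsagar(1961)]{Kshirsagar1961}
Kshirsagar, A.~M. (1961). Some extensions of the multivariate $t$-distribution
and the multivariate generalization of the distribution of the regression
coefficient. \emph{Proc. Cambridge Philos. Soc.} \textbf{57}, 80--85.

\bibitem[Nourdin and Peccati(2012)]{NP2012}
Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin
Calculus}. Cambridge University Press.

\bibitem[Verzelen(2012)]{Verzelen2012}
Verzelen, N. (2012). Minimax risks for sparse regressions: Ultra-high
dimensional phenomenons. \emph{Electron. J. Stat.} \textbf{6}, 38--90.

\bibitem[Wang et al.(2024)]{WYT2024}
Wang, Y., Yang, P. and Tsybakov, A.~B. (2024). Minimax estimation of functionals
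in sparse vector model with correlated observations. arXiv:2407.14778.

\bibitem[Zhang(2015)]{Zhang2015}
Zhang, X. (2015). Testing high dimensional mean under sparsity.
arXiv:1509.08444.

\end{thebibliography}

\end{document}
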